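\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Lb}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\bbN}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Tiling models for Lucas analogues of rational Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lucas polynomials are given by $\{0\}=0$, $\{1\}=1$ and $\{n\}=s\{n-1\}+t\{n-2\}$. Bennett, Carrillo, Machacek and Sagan interpreted the Lucas analogues of the Catalan and Fuss-Catalan numbers by tilings, and left open the same problem for the rational Catalan numbers. Sagan and Tirrell then showed algebraically that these analogues have nonnegative coefficients. We give a tiling interpretation of $\{a+b-1\}!/(\{a\}!\{b\}!)$ for every pair of relatively prime positive integers $a,b$. We do the same for the rational Catalan numbers of every finite irreducible Coxeter group and for the rational Narayana and Kreweras numbers. The method also interprets every Lucas atom whose index has at most three distinct odd prime factors, and all but an explicit number of the coefficients of any other atom.
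\end{abstract}

\section{Introduction}

The {\em Lucas polynomials} in the variables $s,t$ are determined by $\{0\}=0$, $\{1\}=1$ and
$$
\{n\}=s\{n-1\}+t\{n-2\}\qquad (n\ge2).
$$
They count tilings. Write $\cT(n)$ for the set of ways to cover a strip of $n$ squares with monominoes and dominoes. The {\em weight} of an object containing $i$ monominoes and $j$ dominoes is $s^it^j$, and the weight of a set is the sum of the weights of its elements. Then $\wt\cT(n)=\{n+1\}$, and cutting a strip in two gives the familiar identity
\begin{equation}\label{add}
\{m+n\}=\{m\}\{n+1\}+t\{m-1\}\{n\}\qquad(m\ge1,\ n\ge0).
\end{equation}

The {\em Lucas analogue} of a quotient of products of positive integers has $\{n\}$ in place of each factor $n$. Thus we have $\{n\}!=\{1\}\{2\}\cdots\{n\}$, the {\em Lucasnomials}, and, for relatively prime $a$ and $b$, the {\em rational Lucas-Catalan polynomials}:
$$
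\Lb{n}{k}=\frac{\{n\}!}{\{k\}!\{n-k\}!},\qquad
\Cat\{a,b\}=\frac{1}{\{a+b\}}\Lb{a+b}{a}.
$$
A Lucasnomial is zero unless $0\le k\le n$. More generally, let $W$ be a finite irreducible Coxeter group with degrees $d_1,\dots,d_n$, exponents $e_i=d_i-1$ and Coxeter number $h$. For a positive integer $p$ prime to $h$, the rational Catalan number of $W$ (see \cite{gg,gltw}) has Lucas analogue
\begin{equation}\label{CatW}
\Cat\{W,p\}=\prod_{i=1}^n\frac{\{p+(pe_i\bmod h)\}}{\{d_i\}}.
\end{equation}
The choice $p=h+1$ is the Catalan case and $p=kh+1$ is the Fuss-Catalan case. In type $A$ we have $\Cat\{A_{a-1},b\}=\Cat\{a,b\}$.

By a {\em tiling model} for a polynomial we mean an explicitly described set of tiled objects having that polynomial as its weight. Sagan and Savage~\cite{ss} gave one for the Lucasnomials. Bennett, Carrillo, Machacek and Sagan~\cite{bcms} found another, made of partial tilings of a staircase along a lattice path. They adapted it to $p=kh+1$ in types $A$, $B$ and $D$, and their main theorem on Coxeter groups is that $\Cat\{W,h+1\}\in\bbN[s,t]$, the exceptional groups being checked by computer. In \cite[Section 6.2]{bcms} they left open both the nonnegativity and the interpretation of $\Cat\{a,b\}$.

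Nonnegativity was settled by Sagan and Tirrell~\cite{st}. They factored $\{n\}=\prod_{d\mid n}P_d$ into {\em Lucas atoms} and used the location of the roots to prove that any Lucas analogue which is a polynomial lies in $\bbN[s,t]$. This argument does not say what is being counted. They point out that combinatorial treatments are missing for $\Cat\{a,b\}$, for the exceptional Fuss-Catalan numbers, and for general atoms. Our main result is the following.

\begin{thm}\label{main}
For every finite irreducible Coxeter group $W$ and every positive integer $p$ prime to $h$, the polynomial $\Cat\{W,p\}$ has a tiling model. In particular, for all relatively prime $a,b\ge1$,
$$
\Cat\{a,b\}=\wt\cC(a,b),
$$
where $\cC(a,b)$ is the set of tiled trees defined in Section~\ref{trees}.
\end{thm}

The existence of some set with the right weight is equivalent to nonnegativity, so the content of the theorem lies in the descriptions of the sets. They involve no signs or cancellation, only simple arithmetic conditions on lengths of strips and of runs of dominoes. When $a$ or $b$ is even, Corollary~\ref{evencor} gives a second model for $\Cat\{a,b\}$ which takes only a few lines to state. For groups all of whose degrees are even, a different interpretation can be deduced from the work of Galashin, Lam, Trinh and Williams~\cite{gltw}. We explain this in Section~\ref{deo}; it does not apply to $A_n$ for $n\ge2$.

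We will use two models from \cite[Corollaries 2.2 and 5.2]{bcms} as building blocks. The first is the set of binomial partial tilings, which we call $\cB(n,k)$ and which has weight $\Lb nk$. The second is the set of $2$-divisible partial tilings, whose weight is
$$
\Lb{n:2}{k:2}=\prod_{i=1}^k\frac{\{2(n-k+i)\}}{\{2i\}}.
$$

Section~\ref{runs} shows how to perform certain divisions by restricting the run of dominoes at the start of a strip. In Section~\ref{even} this is combined with a rotation argument to treat even $a$. Section~\ref{trees} reaches all pairs $a,b$ by means of two subtraction-free recursions. Section~\ref{cox} deals with atoms and finishes the proof of Theorem~\ref{main}. Further applications and the problems that remain are in the last section.

\section{Initial runs of dominoes}\label{runs}

Put $s=X+Y$ and $t=-XY$. Polynomials in $s,t$ are then the same as symmetric polynomials in $X,Y$, with $\deg s=1$ and $\deg t=2$, and
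\begin{equation}\label{binet}
\{n\}=\frac{X^n-Y^n}{X-Y}=\prod_{\zeta^n=1,\ \zeta\ne1}(X-\zeta Y)\qquad(n\ge1).
\end{equation}
In particular, Lucasnomials are homogenized Gaussian binomial coefficients. For homogeneous $F$, let $\widetilde F(r)$ be its value at $X=1$, $Y=-r$. This substitution sends $\{n\}$ to $(1-(-r)^n)/(1+r)$.

The {\em initial run} $\rho(T)$ of a tiling $T$ of a strip is the number of dominoes preceding its first monomino, or the total number of dominoes if there is no monomino. The case $\beta=0$ of part (b) below is the standard relation between the $g$-vector and the $\gamma$-vector of a palindromic polynomial; compare~\cite{bcpt}.

\begin{lem}\label{runlem}
Let $F$ be a homogeneous polynomial in $s,t$ of degree $N$. For $\beta\ge0$ write
$$
\frac{(1+r)\widetilde F(r)}{(1-r)^\beta}=\sum_{j\ge0}c^{(\beta)}_jr^j.
$$
\begin{enumerate}
\item[(a)] We have $\displaystyle F=\sum_{T\in\cT(N)}c^{(1)}_{\rho(T)}\wt T$.
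\item[(b)] The terms of $F$ which are divisible by $s^\beta$ add up to
$$
S_\beta=\sum_{0\le j\le (N-\beta)/2}c^{(\beta)}_j\,t^js^\beta\{N-2j-\beta+1\}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Write $F=\sum_jf_jX^{N-j}Y^j$, with $f_{-1}=0$. Because $(X-Y)F$ is antisymmetric,
$$
(X-Y)F=\sum_{0\le j\le N/2}(f_j-f_{j-1})(XY)^j\left(X^{N-2j+1}-Y^{N-2j+1}\right).
$$
Since $c_j^{(0)}=(-1)^j(f_j-f_{j-1})$, this says that $F=S_0$.

Let $0\le\beta\le N$. The tilings in $\cT(N-\beta)$ with $\rho(T)\ge j$ have total weight $t^j\{N-\beta-2j+1\}$, and the $c^{(\beta+1)}_j$ are the partial sums of the $c^{(\beta)}_j$. Therefore
\begin{equation}\label{Sbeta}
S_\beta=s^\beta\sum_{T\in\cT(N-\beta)}c^{(\beta+1)}_{\rho(T)}\wt T.
\end{equation}
Taking $\beta=0$ proves (a). In~\eqref{Sbeta}, the tilings which contain a monomino and have $\rho(T)=j$ have total weight $t^js\{N-\beta-2j\}$. So the tilings containing a monomino contribute $S_{\beta+1}$, which is divisible by $s^{\beta+1}$. The all-domino tiling, if there is one, contributes a term of degree exactly $\beta$ in $s$. Part (b) follows by induction on $\beta$.
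\end{proof}

To apply the lemma we need the $c_j^{(\beta)}$ to count something. We attach a condition on a nonnegative integer $x$ to each of four kinds of power series, where $k\ge1$.
$$
\begin{array}{c|c|c|c|c}
f & 1+r^k & 1/(1-r^k) & 1-r^k & 1/(1+r^k)\\ \hline
\text{condition} & x=0\text{ or }x=k & k\text{ divides }x & x<k & \lfloor x/k\rfloor\text{ is even}
\end{array}
$$
Call the last two kinds {\em signed}. The sum of $r^x$ over all $x$ satisfying the condition is $f$ for the first two kinds and $f/(1-r)$ for the signed ones. For the last kind this comes from $1/(1+r^k)=(1-r^k)/(1-r^{2k})$. The same substitution and rewriting are used by Dai, Qiu, Wang and Zhang~\cite{dqwz} to estimate coefficients of differences of Lucasnomials.

\begin{thm}\label{runthm}
Let $F$ be a homogeneous polynomial in $s,t$ of degree $N$. Suppose that $\widetilde F$ agrees through degree $N/2$ with a product $f_1\cdots f_\ell$ of series of the four kinds above, exactly $\beta$ of them signed. Consider all tuples $(x_0,x_1,\dots,x_\ell;T)$ such that
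\begin{enumerate}
\item[(i)] $x_0$ is $0$ or $1$, and $x_i$ satisfies the condition for $f_i$ when $i\ge1$;
\item[(ii)] $T\in\cT(N)$ begins with $x_0+\dots+x_\ell$ dominoes followed immediately by $\beta$ monominoes.
\end{enumerate}
The weight of this set is the sum of the terms of $F$ divisible by $s^\beta$.
\end{thm}

\begin{proof}
For $j\le N/2$, the number of sequences satisfying (i) and having sum $j$ is $c_j^{(\beta)}$. For each of them, the tilings satisfying (ii) have weight $t^js^\beta\{N-2j-\beta+1\}$ if $2j+\beta\le N$, and otherwise there are none. Now use Lemma~\ref{runlem}(b).
\end{proof}

The following quotients will appear repeatedly. If $u$ and $v$ divide the positive integer $n$ and $w=\gcd(u,v)$, let
$$
Q(n;u,v)=\frac{\{n\}\{w\}}{\{u\}\{v\}},\qquad Q(n;u)=Q(n;u,u)=\frac{\{n\}}{\{u\}}.
$$
By~\eqref{binet}, $Q(n;u,v)$ is the product of the $X-\zeta Y$ with $\zeta^n=1$, $\zeta^u\ne1$ and $\zeta^v\ne1$. So it is a polynomial of degree $N=n+w-u-v$. Put $k^*=1$ for odd $k$ and $k^*=k/2$ for even $k$. Let $\cQ(n;u,v)$ consist of
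\begin{itemize}
\item the tuples of Theorem~\ref{runthm} for this $N$ and the three series
\begin{equation}\label{three}
1-(-r)^w,\qquad \frac1{1-(-r)^u},\qquad \frac1{1-(-r)^v};
\end{equation}
\item $n^*w^*/(u^*v^*)$ numbered copies of the tiling in $\cT(N)$ that begins with $\lfloor N/2\rfloor$ dominoes.
\end{itemize}
We abbreviate $\cQ(n;u,u)$ to $\cQ(n;u)$.

\begin{cor}\label{Qcor}
We have $Q(n;u,v)=\wt\cQ(n;u,v)$.
\end{cor}

\begin{proof}
The series $\widetilde Q$ is $1-(-r)^n$ times the product of~\eqref{three}. As $N<n$, Theorem~\ref{runthm} applies. If $u$ and $v$ are both odd then $\beta=2$. Otherwise $\beta=1$ and $N$ is even. In either case the only monomial of degree $N$ not divisible by $s^\beta$ is $s^{N\bmod2}t^{\lfloor N/2\rfloor}$. The term of $\{k\}$ of lowest degree in $s$ is $t^{(k-1)/2}$ for odd $k$ and $(k/2)st^{k/2-1}$ for even $k$. Hence that monomial has coefficient $n^*w^*/(u^*v^*)$ in $Q(n;u,v)$.
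\end{proof}

\section{Rational Catalan numbers with an even parameter}\label{even}

Our recursions will pass through pairs that are not relatively prime. So for $a,b\ge0$, not both zero, we put $g=\gcd(a,b)$ and define
$$
C\{a,b\}=\frac{\{g\}}{\{a+b\}}\Lb{a+b}{a}.
$$
This is symmetric in $a$ and $b$, equals $1$ if either is zero, and equals $\Cat\{a,b\}$ if $g=1$. For $a\ge1$ we also have
\begin{equation}\label{Calt}
C\{a,b\}=\frac{\{g\}}{\{a\}}\Lb{a+b-1}{a-1}.
\end{equation}

Now let $a=2m\ge2$ and $b\ge1$, and set
$$
\gamma=\gcd(m,b),\qquad N=(a-2)(b-1)+2(\gamma-1).
$$
Define $\cE(a,b)$ to be the set of all $(T_1,\dots,T_m;T;\epsilon)$ with the following properties.
\begin{enumerate}
\item[(E1)] $T_1,\dots,T_m$ are tilings of strips whose lengths $b_1,\dots,b_m\ge0$ add up to $b$.
\item[(E2)] $T\in\cT(N)$, and $\epsilon$ is $0$ or $1$.
\item[(E3)] The integer $x=\rho(T)-\epsilon-2\sum_i(i-1)b_i$ satisfies $x\ge0$ and $(x\bmod a)<2\gamma$.
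\end{enumerate}

\begin{thm}\label{eventhm}
We have
$$
\wt\cE(a,b)=\frac{\{2\gamma\}}{\{a\}}\Lb{a+b-1}{a-1}.
$$
\end{thm}

\begin{proof}
We cut the Lucasnomial into pieces which can be divided one at a time. The $q$-binomial theorem, in homogeneous form, states that
$$
\sum_{k\ge0}\Lb{a+k-1}{a-1}z^k=\prod_{j=0}^{a-1}\frac1{1-X^{a-1-j}Y^jz}
=\prod_{i=1}^m\frac1{(1-Xv_iz)(1-Yv_iz)},
$$
where $v_i=X^{a-2i}Y^{2i-2}$. The $i$th factor on the right is $\sum_k\{k+1\}v_i^kz^k$. For a sequence $\mathbf b=(b_1,\dots,b_m)$ of nonnegative integers with sum $b$, let $e(\mathbf b)=\sum_i(i-1)b_i$. Group these sequences into classes $O$ under rearrangement. The product $\pi_O=\prod_i\{b_i+1\}$ depends only on the class, and extracting the coefficient of $z^b$ gives
\begin{equation}\label{classes}
\Lb{a+b-1}{a-1}=\sum_O\pi_OH_O,\qquad
H_O=\sum_{\mathbf b\in O}X^{(a-2)b-2e(\mathbf b)}\,Y^{2e(\mathbf b)}.
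\end{equation}

Reversing $\mathbf b$ replaces $e(\mathbf b)$ by $(m-1)b-e(\mathbf b)$, so $H_O$ is symmetric. Rotating $\mathbf b$ to $(b_m,b_1,\dots,b_{m-1})$ adds $b-mb_m$ to $e(\mathbf b)$. Suppose that $\zeta^m=1$ and $\zeta^\gamma\ne1$, so that $\zeta^b\ne1$. Rotation shows that $\sum_{\mathbf b\in O}\zeta^{e(\mathbf b)}$ equals $\zeta^b$ times itself, and so it vanishes. Thus $Y^2-\zeta X^2$ divides $H_O$. These factors are pairwise relatively prime, and their product over all such $\zeta$ is $\{a\}/\{2\gamma\}$. It follows that
$$
F_O=H_O\{2\gamma\}/\{a\}
$$
is a symmetric polynomial. Its degree is $(a-2)b-a+2\gamma=N$, and
$$
\frac{(1+r)\widetilde F_O(r)}{1-r}
=\sum_{\mathbf b\in O}r^{2e(\mathbf b)}\,(1+r)\,\frac{1+r+\dots+r^{2\gamma-1}}{1-r^a}.
$$
Since $2\gamma\le a$, the last fraction is the sum of $r^x$ over all $x\ge0$ with $(x\bmod a)<2\gamma$. By Lemma~\ref{runlem}(a), $F_O$ is the sum of $\wt T$ over the triples $(\mathbf b,T,\epsilon)$ with $\mathbf b\in O$ that satisfy (E2) and (E3). The choices of $T_1,\dots,T_m$ contribute $\pi_O$. Hence $\wt\cE(a,b)=\sum_O\pi_OF_O$, and~\eqref{classes} finishes the proof.
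\end{proof}

\begin{cor}\label{evencor}
Let $a,b$ be positive with $a$ even, and let $g=\gcd(a,b)$.
\begin{enumerate}
\item[(a)] If $g=1$, then $\Cat\{a,b\}$ is the weight of $\cE(a,b)$ when the first monomino in $T_1,\dots,T_m$ is given weight $1$.
\item[(b)] If $a/g$ is odd, then $C\{a,b\}=\wt\cE(a,b)$.
\end{enumerate}
\end{cor}

\begin{proof}
Compare Theorem~\ref{eventhm} with~\eqref{Calt}. In (a) we have $\{2\gamma\}=s$, and the monomino exists because $b$ is odd. In (b), $g$ is even and $\gamma=(g/2)\gcd(a/g,2b/g)=g/2$.
\end{proof}

As an example take $a=4$ and $b=3$, so that $N=4$. The tilings $T$ with $\rho(T)=0,1,2$ have total weights $s^4+2s^2t$, $s^2t$ and $t^2$. For $(b_1,b_2)=(3,0)$ they admit one, two and one values of $\epsilon$, respectively. For $(b_1,b_2)=(2,1)$ we need $\rho(T)=2$ and $\epsilon=0$. No other lengths are possible, and so
$$
\Cat\{4,3\}=(s^2+2t)(s^4+4s^2t+t^2)+(s^2+t)t^2=s^6+6s^4t+10s^2t^2+3t^3.
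$$

\section{Rational Catalan numbers in general}\label{trees}

For odd $a$ the pairing in the last proof is not available. We turn instead to the $q$-Vandermonde identity, whose homogeneous form is
\begin{equation}\label{vdm}
\Lb{m+n}{l}=\sum_j\Lb mj\Lb n{l-j}X^{(m-j)(l-j)}\,Y^{j(n-l+j)}.
\end{equation}
For even $x,y\ge0$, let $\cL(x,y)$ be the set of $T\in\cT(x+y)$ with $\rho(T)\ge\min(x+1,y)$. Its weight is
$$
\Lambda(x,y)=\begin{cases}t^y\{x-y+1\}&\text{if }x\ge y,\\ t^{x+1}\{y-x-1\}&\text{if }x<y.\end{cases}
$$

\begin{lem}\label{vdmlem}
If both exponents are even in every nonzero term of~\eqref{vdm}, then the identity remains true when each monomial $X^xY^y$ displayed there is replaced by $\Lambda(x,y)$.
\end{lem}

\begin{proof}
Apply the operator
$$
f(X,Y)\longmapsto\frac{Xf(X,Y)-Yf(Y,X)}{X-Y}
$$
to both sides. It fixes $1$ and commutes with multiplication by symmetric polynomials. It sends $X^xY^y$ to $(XY)^y\{x-y+1\}$ if $x\ge y$, and to $-(XY)^{x+1}\{y-x-1\}$ if $x<y$. For even $x$ and $y$ this is $\Lambda(x,y)$.
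\end{proof}

We will take $m$ to be a multiple of $a$, so that the division in~\eqref{Calt} can be done term by term. The terms are converted back into polynomials $C$ by means of
\begin{equation}\label{convert}
\Lb nk=\frac{\{n\}}{\{\gcd(n,k)\}}\,C\{k,n-k\},\qquad
\Lb{n-1}{k-1}=\frac{\{k\}}{\{\gcd(n,k)\}}\,C\{k,n-k\},
\end{equation}
which hold for $0\le k\le n$ and $n\ge1$. When $a$ and $b$ have opposite parity, $m=a$ works.

\begin{prop}\label{mixed}
Let $a,b\ge1$ have opposite parity and let $g=\gcd(a,b)$. Then
$$
C\{a,b\}=\sum_{k=1}^{\min(a,b)}\Lambda\bigl(k(k-1),(a-k)(b-k)\bigr)\,Q(k;u,v)\,Q(g;w)\,C\{k,a-k\}\,C\{k,b-k\},
$$
where $u=\gcd(a,k)$, $v=\gcd(b,k)$ and $w=\gcd(g,k)$.
\end{prop}

\begin{proof}
In~\eqref{vdm} take $m=a$, $n=b-1$, $l=a-1$ and $j=a-k$. The exponents are $k(k-1)$ and $(a-k)(b-k)$, and both are even. By~\eqref{convert} and the fact that $\gcd(u,v)=w$,
\begin{equation}\label{nar}
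\frac{\{g\}}{\{a\}}\Lb ak\Lb{b-1}{k-1}=Q(k;u,v)\,Q(g;w)\,C\{k,a-k\}\,C\{k,b-k\}.
\end{equation}
The result follows from Lemma~\ref{vdmlem} and~\eqref{Calt}.
\end{proof}

If $a$ and $b$ are both odd then $(a-k)(b-k)$ can be odd, and this argument produces negative terms. To avoid them we first remove two multiples of $\{a\}$ and then use $m=2a$.

\begin{prop}\label{odd}
Let $a<b$ be odd positive integers, $g=\gcd(a,b)$ and $c=b-a$. Then
$$
C\{a,b\}=\{g\}\Lb{a+b-2}{a-1}+t\{g\}\{c\}\Lb{a+b-2}{a-2}
+\sum_{k=2}^{\min(a,c)}R_k\,C\{a-k,a+k\}\,C\{k,c-k\},
$$
where
$$
R_k=t^2\{a-1\}\{k-1\}\,\Lambda\bigl((a+k)(k-2),(a-k)(c-k)\bigr)\,Q(2a;a,u')\,Q(k;u,v)\,Q(g;w)
$$
with $u=\gcd(a,k)$, $u'=\gcd(2a,a-k)$, $v=\gcd(c,k)$ and $w=\gcd(g,k)$.
\end{prop}

\begin{proof}
Both sides are $1$ if $a=1$, so let $a\ge3$. By~\eqref{add} we have $\{a+b-1\}=\{a\}\{b\}+t\{a-1\}\{b-1\}$, and therefore
$$
\Lb{a+b-1}{a-1}=\{a\}\Lb{a+b-2}{a-1}+t\{b-1\}\Lb{a+b-2}{a-2}.
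$$
Using~\eqref{add} again, $\{b-1\}=\{a\}\{c\}+t\{a-1\}\{c-1\}$. Substitute this and multiply by $\{g\}/\{a\}$. By~\eqref{Calt}, we find that $C\{a,b\}$ is the sum of the first two terms in the statement and
\begin{equation}\label{rest}
t^2\{a-1\}\,\frac{\{g\}}{\{a\}}\,\{c-1\}\Lb{a+b-2}{a-2}.
\end{equation}

Now take $m=2a$, $n=c-2$, $l=a-2$ and $j=a-k$ in~\eqref{vdm}. The nonzero terms are those with $2\le k\le\min(a,c)$, and the exponents are
$$
x_k=(a+k)(k-2),\qquad y_k=(a-k)(c-k).
$$
Since $a$ is odd and $c$ is even, each of these is a product of two integers of opposite parity. So Lemma~\ref{vdmlem} applies. Together with $\{c-1\}\Lb{c-2}{k-2}=\{k-1\}\Lb{c-1}{k-1}$, it turns~\eqref{rest} into
$$
\sum_{k=2}^{\min(a,c)}t^2\{a-1\}\{k-1\}\,\Lambda(x_k,y_k)\,\frac{\{g\}}{\{a\}}\Lb{2a}{a-k}\Lb{c-1}{k-1}.
$$
Finally,~\eqref{convert} gives
$$
\frac{\{g\}}{\{a\}}\Lb{2a}{a-k}\Lb{c-1}{k-1}
=\frac{\{2a\}\{u\}}{\{a\}\{u'\}}\cdot\frac{\{k\}\{w\}}{\{u\}\{v\}}\cdot\frac{\{g\}}{\{w\}}\cdot C\{a-k,a+k\}\,C\{k,c-k\}.
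$$
Here $\gcd(a,u')=\gcd(a,a-k)=u$ and $\gcd(u,v)=\gcd(a,c,k)=w$. So the three fractions are $Q(2a;a,u')$, $Q(k;u,v)$ and $Q(g;w)$.
\end{proof}

We can now define the objects in Theorem~\ref{main}. A {\em tiled tree} is a rooted plane binary tree in which each vertex has a {\em type}, an unordered pair $(a,b)\ne(0,0)$ of nonnegative integers, and carries tiles according to the following rules. Throughout, $g=\gcd(a,b)$.
\begin{enumerate}
\item If $a=0$ or $b=0$, the vertex is a leaf with no tiles.
\item If $a$ and $b$ are positive and even, name them so that $a/g$ is odd, taking $a\le b$ if there is a choice. The vertex is a leaf carrying an element of $\cE(a,b)$.
\item If $a=b$ is odd, the vertex is a leaf carrying an element of $\cB(2a-1,a-1)$.
\item If $a>0$ is even and $b$ is odd, the vertex is labeled by an integer $k$ with $1\le k\le\min(a,b)$. Its children have types $(k,a-k)$ and $(k,b-k)$. With $u,v,w$ as in Proposition~\ref{mixed}, it carries an element of
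$$
\cL\bigl(k(k-1),(a-k)(b-k)\bigr)\times\cQ(k;u,v)\times\cQ(g;w).
$$
\item If $a<b$ are odd, let $c=b-a$. The vertex is of one of three kinds.
\begin{enumerate}
\item It is a leaf carrying an element of $\cT(g-1)\times\cB(a+b-2,a-1)$.
\item It is a leaf carrying a domino and an element of $\cT(g-1)\times\cT(c-1)\times\cB(a+b-2,a-2)$.
\item It is labeled by an integer $k$ with $2\le k\le\min(a,c)$, and its children have types $(a-k,a+k)$ and $(k,c-k)$. With $u,u',v,w$ as in Proposition~\ref{odd}, it carries two dominoes and an element of
\begin{multline*}
\cT(a-2)\times\cT(k-2)\times\cL\bigl((a+k)(k-2),(a-k)(c-k)\bigr)\\
\times\cQ(2a;a,u')\times\cQ(k;u,v)\times\cQ(g;w).
\end{multline*}
\end{enumerate}
\end{enumerate}
Let $\cC(a,b)$ be the set of tiled trees whose root has type $(a,b)$.

\begin{thm}\label{treethm}
For all $a,b\ge0$, not both zero, $\cC(a,b)$ is finite and $C\{a,b\}=\wt\cC(a,b)$.
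\end{thm}

\begin{proof}
Induct on $a+b$. The types of the children have sums $a$ and $b$ in rule 4, and $2a$ and $b-a$ in rule 5. All of these are positive and less than $a+b$. Rules 1 and 3 give the correct weight by the definition of $C\{a,b\}$ and~\eqref{Calt}. For rule 2, at least one of $a/g$ and $b/g$ is odd, and Corollary~\ref{evencor}(b) applies. By Corollary~\ref{Qcor} and induction, rules 4 and 5 produce the right-hand sides of Propositions~\ref{mixed} and~\ref{odd}.
\end{proof}

To illustrate, consider type $(5,7)$. There are $85085$ trees with a root of kind 5(a) and $19635$ with a root of kind 5(b). For kind 5(c) we must have $k=2$. The root can then be tiled in $3\cdot11$ ways, and its children have types $(3,7)$ and $(2,0)$, which account for $357$ trees and one tree. The total is
$$
85085+19635+33\cdot357=116501=\frac{21\cdot34\cdot55\cdot89}{1\cdot2\cdot3\cdot5},
$$
which is the value of $\Cat\{5,7\}$ at $s=t=1$.

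\section{Lucas atoms and Coxeter groups}\label{cox}

The Lucas atoms of~\cite{st} are $P_1=1$ and, for $n\ge2$, the product $P_n$ of the $X-\zeta Y$ over all primitive $n$th roots of unity $\zeta$. For $n\ge2$ the degree of $P_n$ is $\phi(n)$ and $\widetilde P_n(r)=\Phi_n(-r)$, where $\Phi_n$ is the cyclotomic polynomial. If $n\ge2$ is a power of $2$ then $P_n=Q(n;n/2)$, for which we already have a model.

\begin{thm}\label{atoms}
Let $n=2^em$, where $m>1$ is odd and has $\omega$ distinct prime factors.
\begin{enumerate}
\item[(a)] The sum of the terms of $P_n$ divisible by $s^{2^{\omega-1}}$ has a tiling model.
\item[(b)] If $\omega\le3$ then $P_n$ has a tiling model.
\end{enumerate}
\end{thm}

\begin{proof}
Recall that $\Phi_m(q)=\prod_{d\mid m}(1-q^d)^{\mu(m/d)}$ and that $\Phi_n(q)=\Phi_m(-q^{2^{e-1}})$ for $e\ge1$. Hence
$$
\widetilde P_n(r)=\prod_{d\mid m}f_d^{\,\mu(m/d)},\qquad
f_d=\begin{cases}1+r^d&\text{if }e=0,\\ 1-r^d&\text{if }e=1,\\ 1+r^{2^{e-1}d}&\text{if }e\ge2.\end{cases}
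$$
Each of the exponents $1$ and $-1$ occurs $2^{\omega-1}$ times, so exactly $2^{\omega-1}$ of the factors are signed. Theorem~\ref{runthm} gives (a).

Since $\phi(n)$ is even, the monomials not yet covered in (b) are $t^{\phi(n)/2}$ and, if $\omega=3$, also $s^2t^{\phi(n)/2-1}$. The first has coefficient $\Phi_n(-1)$. This is $\ell$ if $n$ is twice a power of the prime $\ell$, and $1$ otherwise. We adjoin that many copies of the all-domino tiling.

Suppose that $\omega=3$, so that $\Phi_n(-1)=1$. Let $\tau$ be the number of triples of positive odd integers with sum $m$ and greatest common divisor $1$, taken up to cyclic rotation. An odd number $d$ is the sum of $(d^2-1)/8$ ordered triples of positive odd integers, and rotation acts freely on our triples because $m>3$. M\"obius inversion gives
$$
24\tau=\sum_{d\mid m}\mu(m/d)\,d^2.
$$
Order terms by their degree in $s$, and consider the ratio of the second coefficient to the first. This ratio is additive over products. From $\{d\}=\sum_j\binom{d-1-j}{j}s^{d-1-2j}t^j$, its value for $\{d\}$ is $(d^2-1)/8$ if $d$ is odd and $(d^2-4)/24$ if $d$ is even. Since $P_n=\prod_{d\mid n}\{d\}^{\mu(n/d)}$, the coefficient of $s^2t^{\phi(n)/2-1}$ in $P_n$ is $\theta\tau$, where $\theta$ is $3$, $1$ or $3\cdot4^{e-1}$ according as $e=0$, $e=1$ or $e\ge2$. So we adjoin the tiling consisting of dominoes followed by two monominoes, labeled by one of the cyclic triples and one of $\theta$ colors.
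\end{proof}

The degrees of the groups $H_3$, $H_4$, $F_4$, $E_6$, $E_7$ and $E_8$ all occur in the list
$$
2,\ 5,\ 6,\ 8,\ 9,\ 10,\ 12,\ 14,\ 18,\ 20,\ 24,\ 30.
$$
Each of these divides $360$ or $14$. The next result will therefore handle the six groups together, with no case analysis on $p$.

\begin{prop}\label{exc}
Suppose that $F=\prod_i\{n_i\}/\prod_j\{k_j\}$ is a polynomial and that each $k_j$ divides $360$ or $14$. Then $F$ has a tiling model.
\end{prop}

\begin{proof}
Let $\Delta$ be the set of $d\ge2$ which divide $360$ or $14$. Put $u_i=\gcd(n_i,360)$ and $v_i=\gcd(n_i,14)$. Then $Q(n_i;u_i,v_i)$ is the product of the atoms $P_d$ with $d\mid n_i$ and $d\notin\Delta$. Consequently
$$
F=\prod_iQ(n_i;u_i,v_i)\prod_{d\in\Delta}P_d^{\nu_d},
$$
where $\nu_d$ is the number of $n_i$ divisible by $d$ minus the number of $k_j$ divisible by $d$. Distinct atoms have no common factor, so polynomiality forces $\nu_d\ge0$. No element of $\Delta$ has more than two distinct odd prime factors. Thus a Cartesian product of the models in Corollary~\ref{Qcor} and Theorem~\ref{atoms} is a model for $F$.
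\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In types $A$, $B$ and $D$, multiplication by $p$ permutes the exponents modulo $h$. So the numerator of~\eqref{CatW} is $\prod_i\{p+e_i\}$.

In type $A_{n-1}$ we obtain $\Cat\{n,p\}$, and the model is $\cC(n,p)$ by Theorem~\ref{treethm}.

In types $B_n$ and $D_n$ the number $h$ is even, so we may write $p=2x+1$. Then $\Cat\{B_n,p\}=\Lb{x+n:2}{n:2}$, which counts $2$-divisible partial tilings. By~\eqref{add} we have $\{2x+n\}=\{n\}\{2x+1\}+t\{n-1\}\{2x\}$, and so
\begin{align*}
\Cat\{D_n,p\}&=\frac{\{2x+n\}}{\{n\}}\Lb{x+n-1:2}{n-1:2}\\
&=\{2x+1\}\Lb{x+n-1:2}{n-1:2}+t\{n-1\}\,Q(2n;n)\Lb{x+n-1:2}{n:2}.
\end{align*}
This is the weight of a disjoint union of two products of models, the second being empty if $x=0$.

In type $I_2(m)$ the polynomial is $\{n_1\}\{n_2\}/(\{2\}\{m\})$, where $n_1=p+(p\bmod m)$ and $n_2=p+(-p\bmod m)$. Here $m$ divides $n_2$ and $n_1+n_2=2p+m$. If $n_1$ is even, use $\cQ(n_1;2)\times\cQ(n_2;m)$. If $n_1$ is odd then $m$ is odd and $n_2$ is even, and we use $\cT(n_1-1)\times\cQ(n_2;2,m)$.

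For the exceptional groups we use the fact that~\eqref{CatW} becomes a polynomial in $q$ when each $\{k\}$ is replaced by $1+q+\dots+q^{k-1}$; see \cite[Section 1.5]{gltw} and~\eqref{deoeq} below. Homogenizing shows that $\Cat\{W,p\}$ is a polynomial, and Proposition~\ref{exc} supplies the model.
\end{proof}

\section{Comments and future work}

\subsection{Narayana and Kreweras numbers}

The Lucas analogues of the classical Narayana numbers were interpreted by Nenashev, as reported in~\cite{st}, and a recursion for them is given in~\cite{gk}. Equation~\eqref{nar} does not depend on the parities of $a$ and $b$. So for all relatively prime $a,b$ and $1\le k\le\min(a,b)$, the analogue $\frac1{\{a\}}\Lb ak\Lb{b-1}{k-1}$ of the rational Narayana number~\cite{arw} has the model
$$
\cQ\bigl(k;\gcd(a,k),\gcd(b,k)\bigr)\times\cC(k,a-k)\times\cC(k,b-k).
$$

Similarly, let $k_1,\dots,k_\ell$ be positive integers, and put $n_i=k_1+\dots+k_i$ and $g_i=\gcd(k_1,\dots,k_i)$. Then
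$$
\frac{\{g_\ell\}\,\{n_\ell-1\}!}{\{k_1\}!\cdots\{k_\ell\}!}
=\prod_{i=2}^\ell C\{n_{i-1},k_i\}\;Q\bigl(n_{i-1};\gcd(n_{i-1},k_i),g_{i-1}\bigr).
$$
Indeed, the $i$th factor equals $\{g_i\}\{n_i-1\}!/(\{g_{i-1}\}\{n_{i-1}-1\}!\{k_i\}!)$, and the product telescopes. So the left side has a tiling model. The case $g_\ell=1$ includes the analogues of all the rational Kreweras numbers.

\subsection{Distinguished subwords}\label{deo}

Let $W$ have rank $n$, and write $\Cat_p(W;q)$ for the $q$-analogue of~\eqref{CatW}. Galashin, Lam, Trinh and Williams~\cite{gltw} prove that
\begin{equation}\label{deoeq}
\Cat_p(W;q)=\sum_{\mathbf u}(q-1)^{e_{\mathbf u}-n}q^{d_{\mathbf u}}.
\end{equation}
The sum is over the distinguished subwords of the $p$th power of a Coxeter word whose product is the identity. Here $e_{\mathbf u}\ge n$ is the number of omitted letters and $e_{\mathbf u}+2d_{\mathbf u}=pn$. If all the degrees of $W$ are even, then $\Cat_p(W;q)$ is an even function of $q$. Setting $X=q$ and $Y=-1$ and using homogeneity then gives $\Cat\{W,p\}=\sum_{\mathbf u}s^{e_{\mathbf u}-n}t^{d_{\mathbf u}}$.

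This argument is not available for $A_n$ with $n\ge2$, for $D_n$ and $I_2(n)$ with $n$ odd, or for $E_6$. It would be interesting to have one construction covering all types.

\subsection{What remains}

Our proofs are algebraic in places, whereas the models in~\cite{bcms} come from partitioning the tilings of a staircase into blocks. We do not know a direct bijection between the tilings counted by $\{a+b-1\}!$ and the triples counted by $\{a\}!\,\{b\}!\,\wt\cC(a,b)$ for relatively prime $a,b$. Nor do we have a model as short as $\cE(a,b)$ when $a$ and $b$ are both odd.

The strongest statement one could hope for is that every Lucas analogue which is a polynomial has a tiling model. By~\cite{st} this amounts to finding a model for every atom, and we have not achieved that. Theorem~\ref{atoms} covers all $n<1155$. If $n$ has $\omega\ge4$ distinct odd prime factors, it accounts for all but $2^{\omega-2}$ of the $\phi(n)/2+1$ coefficients of $P_n$, the exceptions being those of lowest degree in $s$.

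\begin{thebibliography}{DQWZ}

\bibitem[ARW]{arw} D. Armstrong, B. Rhoades and N. Williams, Rational associahedra and noncrossing partitions, {\em Electron. J. Combin.} 20(3) (2013), P54.

\bibitem[BCMS]{bcms} C. Bennett, J. Carrillo, J. Machacek and B. E. Sagan, Combinatorial interpretations of Lucas analogues of binomial coefficients and Catalan numbers, arXiv:1809.09036.

\bibitem[BCPT]{bcpt} C. Brittenham, A. T. Carroll, T. K. Petersen and C. Thomas, Unimodality via alternating gamma vectors, {\em Electron. J. Combin.} 23(2) (2016), P2.40.

\bibitem[DQWZ]{dqwz} L. Dai, D. Qiu, W. Wang and M. Zhang, The Schur positivity of Lucas binomial differences, arXiv:2610.35465.

\bibitem[GLTW]{gltw} P. Galashin, T. Lam, M.-T. Trinh and N. Williams, Rational noncrossing Coxeter--Catalan combinatorics, arXiv:2208.00121.

\bibitem[GK]{gk} K. Garrett and K. Killpatrick, A recursion for the FiboNarayana and the generalized Narayana numbers, arXiv:1910.08855.

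\bibitem[GG]{gg} I. Gordon and S. Griffeth, Catalan numbers for complex reflection groups, {\em Amer. J. Math.} 134 (2012), 1491--1502.

\bibitem[SS]{ss} B. E. Sagan and C. D. Savage, Combinatorial interpretations of binomial coefficient analogues related to Lucas sequences, {\em Integers} 10 (2010), 697--703.

\bibitem[ST]{st} B. E. Sagan and J. Tirrell, Lucas atoms, {\em Adv. Math.} 374 (2020), 107387; arXiv:1909.02593.

\end{thebibliography}

\end{document}
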